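\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\DeclareMathOperator{\skel}{skel}

\title{UP-Trees from Fundamental Cycles:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The UP-tree of Br\"uckner, Himmel and Rutter describes the upward planar embeddings of a biconnected single-source digraph by independent flips and permutations, in the manner of an SPQR-tree.

We give a short proof that such a tree exists and can be built in linear time.
We express upward planarity by at most one sign equation per fundamental cycle of a spanning out-tree, and read the UP-tree off the connected components of this system.
We also correct the original statement: some skeletons with a fixed embedding are not cycles and must be mirrored in response to a choice made elsewhere.
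A graph on six vertices shows that this is unavoidable.
\end{abstract}

\section{Introduction}

A drawing of a digraph is \emph{upward planar} if it has no crossings and every edge rises strictly from its tail to its head.
Deciding whether such a drawing exists is \textsf{NP}-complete~\cite{gt}, but it becomes tractable if the embedding is prescribed~\cite{bdlm} or if there is only one source.
For single-source digraphs, Thomassen~\cite{thomassen} characterized the upward planar embeddings by forbidden cycles, Hutton and Lubiw~\cite{hl} gave a test that decomposes the graph at cutpairs, and Bertolazzi et al.~\cite{bdmt} gave a linear-time test based on SPQR-trees.

Constrained embedding problems call for a description of all admissible embeddings.
For biconnected planar graphs this is the SPQR-tree~\cite{dt}.
Br\"uckner, Himmel and Rutter~\cite{bhr} introduced its upward counterpart, the \emph{UP-tree}.
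Their main theorem concerns a biconnected single-source digraph with a prescribed leftmost edge at the source.
It asserts that the upward planar embeddings correspond bijectively to the configurations of a decomposition tree that can be computed in linear time.
Each skeleton of this tree is fixed (S-nodes), fixed up to reversal (R-nodes), or a freely permutable bundle of parallel edges (P-nodes).
The proof replaces virtual edges by four kinds of marker graphs, extends the decomposition theorems of Hutton and Lubiw to embeddings, shows that the markers do not depend on the order of the decompositions, and runs the algorithm of Bertolazzi et al.\ on every skeleton.
Br\"uckner and Rutter~\cite{br} later built an analogous tree for level planarity.
We know of no other proof for the upward case.

\paragraph{Contribution and Outline.}
We prove the UP-tree theorem without any of these steps.
Apart from SPQR-trees and standard linear-time subroutines, we use only the classical criterion for a \emph{fixed} embedding to be upward planar~\cite{bdlm}.
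The idea is that upward planarity amounts to a linear number of conditions of the form ``these two triples of edges have the same orientation''.
Each orientation is decided in a single skeleton, so each condition ties together two binary choices.
The classes of tied choices can then be set independently.

The statement needs a correction.
In~\cite{bhr} the skeletons of S-nodes are cycles, and skeletons are glued together exactly as they are embedded.
\emph{With these two conventions the theorem is false.}
We allow an S-node to have any skeleton with a fixed embedding, and we mirror this skeleton before gluing if a designated choice at another node, its \emph{switch}, says so.
The three kinds of choices, their independence, the bijection and the running time are all as claimed in~\cite{bhr}.
Both changes are necessary.

Several ideas are borrowed.
Lemma~\ref{lem:lens} is a variant of Thomassen's criterion that inspects only fundamental cycles.
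Vertex expansion comes from~\cite{bdmt} and the splitting of P-nodes from~\cite{bhr}.
Left and right are read off the rotation at a branching vertex as in~\cite{br}.
Triples of edges are located in the SPQR-tree as for partially embedded graphs~\cite{adfjkpr}, and equations between the flips of skeletons are familiar from simultaneous embedding~\cite{bkr}.

Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:cycles} derives the equations, and Section~\ref{sec:up} turns them into the UP-tree (Theorem~\ref{thm:main}).
Section~\ref{sec:example} gives the example that forces the correction.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $G$ is a simple biconnected digraph with at least three vertices and a single source~$s$, and $e^\star$ is an edge at~$s$.
We assume that $G$ is planar and acyclic, since otherwise it has no upward planar drawing.
In particular, $s$ reaches every vertex.

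In an upward planar drawing, $e^\star$ is the leftmost edge at~$s$ if and only if the outer face lies to its left.
By an \emph{embedding} of~$G$ we therefore mean a planar rotation system, with the face to the left of~$e^\star$ as the outer face.
It is \emph{upward} if some upward planar drawing realizes it.
For distinct edges $a,b,c$ at a common vertex, let $[a,b,c]=1$ if they occur in this order clockwise, and $[a,b,c]=-1$ otherwise.

\paragraph{Decomposition Trees.}
Every node~$\mu$ of a \emph{decomposition tree} of~$G$ has a multigraph $\skel(\mu)$, its \emph{skeleton}.
The leaves, called \emph{Q-nodes}, correspond to the edges of~$G$.
Each arc of the tree divides the leaves into two sets.
The corresponding \emph{parts} of~$G$ are connected and share exactly two vertices, the \emph{poles} of the arc.
Each end of the arc has in its skeleton a \emph{virtual edge} that joins the poles and \emph{represents} the part on the far side.
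A skeleton has no other edges, except that a Q-node also contains its edge of~$G$.
A cycle with edges in both parts of an arc consists of one path between the poles in each part.

We root the tree at the Q-node of~$e^\star$.
The poles of a non-root node~$\mu$ are those of the arc to its parent, and $G(\mu)$ is the part below this arc.
Planar rotation systems of the skeletons are \emph{composed} into an embedding of~$G$ as follows.
For each arc and each of its poles, cut the two rotations at the pole open at the virtual edges of the arc and concatenate them.

\paragraph{SPQR-Trees.}
The \emph{SPQR-tree}~\cite{dt} is a decomposition tree of linear total size that can be computed in linear time~\cite{ht73,gm}.
The skeleton of each internal node is a cycle (S-node), a simple triconnected graph (R-node), or a bundle of at least three parallel edges (P-node).
Composition is a bijection from the choices of planar rotation systems for all skeletons to the embeddings of~$G$.
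An S-node offers no choice, and an R-node offers a \emph{reference embedding} and its reversal.
A P-node offers every linear order of its children, read clockwise around one pole starting from the parent edge.
A cycle that runs through two children of a P-node has the children between them in its interior, and the part represented by the parent edge in its exterior.

\paragraph{Triples.}
Let $a,b,c$ be distinct edges at a vertex~$w$.
Their \emph{median} in a decomposition tree is the node~$\mu$ at which the paths between their three Q-nodes meet.
The edges lie in the parts represented by three distinct virtual edges of $\skel(\mu)$, all incident to~$w$.
Composition replaces each of these virtual edges by an interval of the rotation at~$w$.
Hence $[a,b,c]$ is the orientation of the three virtual edges in $\skel(\mu)$.
Note that $\skel(\mu)$ is not a cycle.

\section{Fundamental Cycles and Upward Planar Embeddings}
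\label{sec:cycles}

In this section we characterize the upward embeddings by equations between triples.
An \emph{angle} consists of two consecutive edges at a vertex and belongs to the face between them.
It is a \emph{sink angle} if both edges enter the vertex.
Let $n_F$ be the number of sink angles of a face~$F$.
We use the following theorem of Bertolazzi, Di Battista, Liotta and Mannino.

\begin{lemma}[\cite{bdlm}]
\label{lem:bdlm}
An embedding of a biconnected acyclic digraph is upward if and only if the incoming edges are consecutive at every vertex, and every source and sink can be assigned to an incident face so that each inner face~$F$ receives $n_F-1$ vertices and the outer face~$F_0$ receives $n_{F_0}+1$.
\end{lemma}

\subsection{Lenses}

A \emph{lens} is a cycle formed by two internally disjoint directed paths from a vertex, its \emph{bottom}, to another vertex, its \emph{top}.
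In an upward planar drawing the top is the highest point of the lens, so every edge leaving the top lies outside the lens.

Fix a spanning tree~$B$ of~$G$ that is directed away from~$s$.
For an edge $f\notin B$ let $C_f$ be the cycle in $B+f$.
Since $G$ is acyclic, $C_f$ is a lens whose top is the head of~$f$.

\begin{lemma}
\label{lem:lens}
An embedding of~$G$ is upward if and only if, for every $f\notin B$, no edge leaving the top of~$C_f$ lies inside~$C_f$.
\end{lemma}

\begin{proof}
We have just seen that the condition is necessary.
Assume that it holds.
The duals of the edges outside~$B$ form a spanning tree of the dual graph, which we root at the outer face.
Removing the dual of~$f$ from this tree separates the faces inside~$C_f$ from those outside.
Hence the face~$F_f$ that is incident to~$f$ and lies inside~$C_f$ is the child end of this dual edge.
So $f\mapsto F_f$ is a bijection from the edges outside~$B$ to the inner faces.

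For each $f\notin B$, \emph{mark} the angle of~$F_f$ at the head of~$f$.
Both of its edges lie on or inside~$C_f$, so it is a sink angle by assumption.
Each inner face now has exactly one marked angle, and the outer face has none.
A vertex~$v$ of indegree $d\ge1$ has exactly $d-1$ marked angles.

If $v$ is not a sink, it has at most $d-1$ sink angles, with equality only if its incoming edges are consecutive.
So they are consecutive, and all sink angles at~$v$ are marked.
If $v$ is a sink, exactly one of its $d$ angles is unmarked, and we assign $v$ to the face of that angle.
Finally, we assign $s$ to the outer face.
Each inner face~$F$ receives $n_F-1$ vertices and the outer face receives $n_{F_0}+1$, so Lemma~\ref{lem:bdlm} applies.
\qed
\end{proof}

\subsection{Expansion and Sign Equations}

To \emph{expand} a vertex~$v$ that has both incoming and outgoing edges, replace it by an edge $(v^-,v^+)$, where $v^-$ inherits the incoming and $v^+$ the outgoing edges.

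\begin{lemma}
\label{lem:expand}
The resulting digraph~$G'$ is biconnected and acyclic, and $s$ is its only source.
Contracting $(v^-,v^+)$ maps the upward embeddings of~$G'$ bijectively to those of~$G$.
\end{lemma}

\begin{proof}
Expansion creates neither directed cycles nor sources.
Deleting $v^-$ or~$v^+$ leaves $G-v$ with one more vertex attached, and deleting another vertex~$w$ leaves a graph that contracts to $G-w$.
So $G'$ is biconnected.
In an upward planar drawing of~$G$ we can pull $v$ apart into a short vertical edge.
In an upward planar drawing of~$G'$ we can prolong the edges entering~$v^-$ alongside $(v^-,v^+)$ up to~$v^+$.
On embeddings these two operations are mutually inverse.
\qed
\end{proof}

We call $G$ \emph{expanded} if every vertex with at least two incoming edges has at most one outgoing edge.
This can be achieved by expanding each vertex at most once.
\emph{From here to the end of Section~\ref{sec:switches} we assume that $G$ is expanded.}

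Let $f\notin B$ be an edge whose head is not a sink.
Exactly one edge~$e$ leaves the top of~$C_f$.
Let $a,a'$ be the first and last edge of one of the two directed paths of~$C_f$, and let $b,b'$ be those of the other.
Let $g$ be the edge of~$B$ that enters the bottom of~$C_f$, or $g=e^\star$ if the bottom is~$s$.
The \emph{equation of~$f$} is
\begin{equation}
\label{eq:sign}
[g,a,b]=[a',e,b'].
\end{equation}
We call $(g,a,b)$ its \emph{bottom triple} and $(a',e,b')$ its \emph{top triple}.
If $e^\star$ lies on~$C_f$, there is no bottom triple.
The left side is then a constant, namely $1$ if $a=e^\star$ and $-1$ if $b=e^\star$.

\begin{lemma}
\label{lem:equations}
An embedding of~$G$ is upward if and only if it satisfies all equations~\eqref{eq:sign}.
\end{lemma}

\begin{proof}
Traverse $C_f$ in the direction of~$a$.
We claim that the left side of~\eqref{eq:sign} is~$1$ exactly if the exterior of~$C_f$ lies to our left.
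If $e^\star$ is on~$C_f$, this holds because the outer face is to the left of~$e^\star$.
Otherwise it suffices to see that $g$ is outside~$C_f$.
This is clear if $g=e^\star$.
If $g\ne e^\star$ or the bottom is not~$s$, then $g$ ends a directed path from~$s$ that meets~$C_f$ only in the bottom, by acyclicity, and $s$ is on the outer face.
This proves the claim.

The right side of~\eqref{eq:sign} is~$1$ exactly if $e$ lies to our left.
So the equation says that $e$ is outside~$C_f$, and Lemma~\ref{lem:lens} applies.
\qed
\end{proof}

\section{UP-Trees}
\label{sec:up}

We consider decomposition trees whose internal nodes are S-nodes with a fixed embedding, R-nodes with a reference embedding, and P-nodes.
Only the skeletons of P-nodes have a prescribed shape, that of a bundle.
We need no markers; in~\cite{bhr} they act as plain virtual edges during composition.
A \emph{configuration} chooses the reference embedding or its reversal at each R-node, and an arbitrary order of the children at each P-node.

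An S-node may have a \emph{switch}.
This is either an R-node, which is \emph{on} if it is reversed, or a pair $(\nu,\delta)$ of children of a P-node, which is \emph{on} if $\nu$ comes after~$\delta$.
A configuration \emph{yields} the embedding obtained by mirroring every S-node whose switch is on and then composing all skeletons.
The tree is a \emph{UP-tree of~$G$ relative to~$e^\star$} if this defines a bijection from the configurations to the upward embeddings of~$G$.

We obtain a UP-tree from the SPQR-tree of~$G$ in two steps.
First we split some P-nodes.
Then we solve the equations, which turns some R-nodes into S-nodes.

\subsection{P-Node Splits}

Fix a topological order of~$G$.
We always name the poles $u,v$ of a node so that $u$ precedes~$v$.
In particular, $v$ does not reach~$u$.

\begin{lemma}
\label{lem:poles}
Let $\nu$ be a non-root node with poles $u,v$.
No edge of~$G(\nu)$ enters~$u$.
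If an edge of~$G(\nu)$ enters~$v$, then $G(\nu)$ contains a directed path from $u$ to~$v$.
\end{lemma}

\begin{proof}
Extend an edge of~$G(\nu)$ that enters a pole backwards to a directed path from~$s$.
Since $s$ is an end of~$e^\star$, it is a pole or lies outside~$G(\nu)$.
So the maximal final segment of the path within~$G(\nu)$ starts at a pole.
By acyclicity it leads from one pole to the other, and hence from $u$ to~$v$.
\qed
\end{proof}

Call a P-node~$\lambda$ with poles $u,v$ \emph{closed} if no edge of~$G(\lambda)$ leaves~$v$, and \emph{thin} if $v$ has indegree one in~$G$.

Suppose that $\lambda$ is neither.
As $G$ is expanded, exactly one edge leaves~$v$, and it lies in~$G(\delta)$ for a child~$\delta$ of~$\lambda$.
Every other child has an edge entering~$v$, so by Lemma~\ref{lem:poles} it contains a directed path from $u$ to~$v$.
If $\delta$ were placed between two other children, their paths would form a lens that encloses an edge leaving its top.
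Thus $\delta$ is the first or the last child in every upward embedding.

We therefore \emph{split}~$\lambda$.
If it has at least two children besides~$\delta$, we gather them under a new P-node, which is closed and becomes a child of~$\lambda$.
Now $\skel(\lambda)$ has three edges, so it has just two embeddings, each the reversal of the other.
We declare $\lambda$ to be an R-node.
The orders that remain available are exactly those with $\delta$ first or last, and each arises once.
Splitting all such nodes gives the following.

\begin{lemma}
\label{lem:split}
There is a decomposition tree~$\mathcal T$ of~$G$ in which every S-node is a cycle, every P-node is closed or thin, and every upward embedding of~$G$ is composed from exactly one configuration.
\end{lemma}

\subsection{Switches}
\label{sec:switches}

We now rewrite the equations in terms of the choices in~$\mathcal T$.
Each R-node~$\mu$ has a variable~$x_\mu$, which is $1$ for the reference embedding and $-1$ for its reversal.
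A thin P-node has variables only if the edge entering its pole~$v$ lies in~$G(\delta)$ for one of its children~$\delta$.
In this case it has a variable~$y_\nu$ for each child $\nu\ne\delta$, which is $1$ if $\nu$ comes before~$\delta$ and $-1$ otherwise.

The median of a triple is an R-node or a P-node.
If it is an R-node~$\mu$, the triple has orientation $\pm x_\mu$, with a sign that does not depend on the configuration.
The next lemma covers P-nodes.

\begin{lemma}
\label{lem:pnode}
Let a triple of the equation of~$f$ have a P-node~$\lambda$ as its median.
If $\lambda$ is closed, the equation holds in every embedding.
If $\lambda$ is thin, then $C_f$ runs through~$\delta$ and another child~$\nu$ of~$\lambda$, and the triple has orientation~$\pm y_\nu$.
\end{lemma}

\begin{proof}
The two edges that the triple shares with~$C_f$ are represented by different edges of $\skel(\lambda)$.
So $C_f$ consists of two paths between the poles $u,v$ of~$\lambda$.
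Since $v$ does not reach~$u$, the vertex $v$ is not the bottom and $u$ is not the top.
Hence some edge of~$C_f$ enters~$v$, and the triple is either the bottom triple at~$u$ or the top triple at~$v$.
In the first case $g$ is not in~$G(\lambda)$, by Lemma~\ref{lem:poles} or because $g=e^\star$, so $C_f$ runs through two children.

If $\lambda$ is thin, $v$ cannot be the top, so we are in the first case.
One of the two children contains the edge entering~$v$ and thus is~$\delta$.
The orientation of the triple is given by the order of these two children.

Let $\lambda$ be closed.
In the first case both edges of~$C_f$ at~$v$ enter~$v$, so $v$ is the top and $e$ is not in~$G(\lambda)$.
In the second case $e$ is again not in~$G(\lambda)$, so $a'$ and~$b'$ lie in two children.
Either way $C_f$ runs through two children and $e$ belongs to the part represented by the parent edge.
So $e$ is outside~$C_f$ in every embedding, which is what the equation says.
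\qed
\end{proof}

Discard the equations in which a median is a closed P-node.
Every remaining equation has the form $z=\pm z'$, where each of $z,z'$ is a variable or the constant~$1$.
View these equations as the signed edges of a multigraph~$H$ whose vertices are the variables and the constant.
The following lemma shows that $H$ does not restrict the permutations at P-nodes.

\begin{lemma}
\label{lem:independent}
A connected component of~$H$ that contains a variable~$y_\nu$ contains neither the constant nor another variable~$y_{\nu'}$.
\end{lemma}

\begin{proof}
Let $X_\nu$ consist of~$y_\nu$ and all variables of the nodes in the subtree rooted at~$\nu$.
Suppose that the equation of~$f$ involves a member of~$X_\nu$.
We show that both of its sides belong to~$X_\nu$, up to sign.

The lens~$C_f$ has an edge in~$G(\nu)$.
For the member~$y_\nu$ this is part of Lemma~\ref{lem:pnode}.
For any other member, a triple has its median in the subtree of~$\nu$.
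Then two of its edges lie in~$G(\nu)$, and at least one of these is on~$C_f$.

If $C_f\subseteq G(\nu)$, then both medians lie in the subtree of~$\nu$, and we are done.
Otherwise $C_f$ passes through both poles $u,v$ of~$\nu$.
As $v$ is not the bottom, $C_f$ contains the only edge entering~$v$.
So $C_f$ runs through $\nu$ and its sibling~$\delta$.
By Lemma~\ref{lem:poles} its bottom is~$u$, and the bottom triple has orientation~$\pm y_\nu$.
On the path through~$G(\nu)$, the edge at~$u$ leaves~$u$ and the edge at~$v$ leaves~$v$.
Hence the top is a vertex of~$G(\nu)$ other than the poles, and the median of the top triple lies in the subtree of~$\nu$.

Thus $X_\nu$ is a union of components of~$H$, and it does not contain the constant.
If distinct variables $y_\nu$ and~$y_{\nu'}$ shared a component, then $y_{\nu'}\in X_\nu$ and $y_\nu\in X_{\nu'}$.
Each of $\nu,\nu'$ would then be a proper descendant of the other, which is impossible.
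\qed
\end{proof}

If the signs along some cycle of~$H$, possibly a loop, multiply to~$-1$, then the equations have no solution and $G$ has no upward embedding.
Otherwise choose a \emph{leader} in each component: the constant or the $y$-variable if there is one, and an arbitrary variable if not.
By Lemma~\ref{lem:independent} every non-leader is a variable~$x_\mu$.
The equations are equivalent to one condition $x_\mu=\pm z$ for each non-leader, where $z$ is its leader.

Turn each such~$\mu$ into an S-node, fixing the embedding that this condition prescribes for $z=1$.
Its switch is the R-node~$\rho$ if $z=x_\rho$, and the pair $(\nu,\delta)$ if $z=y_\nu$.
It has no switch if $z$ is the constant.

\begin{lemma}
\label{lem:uptree}
The resulting tree is a UP-tree of~$G$ relative to~$e^\star$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:equations} and~\ref{lem:split}, the upward embeddings correspond bijectively to the configurations of~$\mathcal T$ that satisfy the equations.
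Every configuration of the new tree gives values to all leaders, so it extends to exactly one such configuration of~$\mathcal T$.
The switches carry out this extension.
\qed
\end{proof}

\subsection{Computation in Linear Time}

We need two operations on rooted trees.
Lowest common ancestors can be found in constant time after linear preprocessing~\cite{ht84}.
This also gives medians, since the median of three nodes is the deepest of their pairwise lowest common ancestors.
A \emph{direction query} asks for the neighbor of a node~$\mu$ on the path to another node~$q$.
A batch of such queries is answered in linear time by one depth-first search that stores the current root path in an array indexed by depth.
On reaching~$q$, report the successor of~$\mu$ on this path, or the parent of~$\mu$ if $\mu$ is not on it.

Now let $G$ be arbitrary again.
The construction has five steps, each of which takes linear time.
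\begin{enumerate}
\item Expand $G$. Compute a topological order, the tree~$B$, the SPQR-tree and reference embeddings~\cite{ht74}. Reject if the graph has a directed cycle or is not planar.

\item Classify and split the P-nodes. This takes at most one direction query per node, for the only edge entering~$v$ or the only edge leaving~$v$.

\item Set up the equations, of which there is at most one per edge. A lowest common ancestor in~$B$ gives the bottom of~$C_f$, and at most two direction queries give $a$ and~$b$. For each triple, find its median in~$\mathcal T$ and, by three direction queries, its virtual edges. These determine the variable and the sign.

\item Traverse $H$ to check the signs and to assign leaders and switches. Reject if the signs are inconsistent.

\item Undo each expansion. Delete the Q-node of $(v^-,v^+)$, contract its virtual edge in the parent's skeleton, and rename $v^-$ and~$v^+$ to~$v$ in all skeletons.
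\end{enumerate}

It remains to justify the last step.
Deleting both $v^-$ and~$v^+$ leaves a connected graph, because $G-v$ is connected.
So the only arc with poles $v^-,v^+$ is the one at the deleted Q-node.
Therefore its parent is the only other node that contains both vertices, and the skeleton of this parent is not a bundle.
The step thus produces a decomposition tree of~$G$ with the same choices and switches.
The two embeddings of an R-node remain distinct, as its skeleton keeps a vertex of degree at least three.
Contracting an edge commutes with mirroring and with composition, so Lemmas~\ref{lem:expand} and~\ref{lem:uptree} show that the result is a UP-tree of~$G$.
We have proved the following.

\begin{theorem}
\label{thm:main}
Let $G$ be a biconnected digraph with a single source~$s$, and let $e^\star$ be an edge at~$s$.
In linear time one can either determine that $G$ has no upward planar embedding with $e^\star$ leftmost at~$s$, or compute a decomposition tree of~$G$ with the following properties.
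Its leaves are Q-nodes, which offer no choice, and each internal node is
\begin{enumerate}[label=(\roman*)]
\item an S-node, whose skeleton has a fixed embedding,
\item an R-node, whose skeleton has a fixed embedding up to reversal, or
\item a P-node, whose children can be permuted arbitrarily.
\end{enumerate}
Composing the skeletons, with S-nodes mirrored according to their switches, is a bijection from the configurations of the tree to the upward planar embeddings of~$G$ with $e^\star$ leftmost at~$s$.
\end{theorem}

\section{The Need for Switches}
\label{sec:example}

Let $G_0$ have the vertices $s,v,p,q,t,w$ and the nine edges
\[
(s,v),\quad (s,p),\ (v,p),\quad (s,q),\ (v,q),\quad (s,t),\ (v,t),\quad (v,w),\ (t,w),
\]
and let $e^\star=(s,p)$.
Its SPQR-tree has no R-node and two P-nodes.
One has the poles $s,v$ and three children, and the other has the poles $v,t$ and two children.

The only non-sink with two incoming edges is~$t$.
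By Lemma~\ref{lem:lens}, an embedding is upward exactly if $w$ lies outside the triangle $s,v,t$.
For each order of the first P-node, exactly one order of the second achieves this.
So $G_0$ has six upward embeddings.
Both rotations at~$t$ occur among them, depending on whether $(s,t)$ is to the left or to the right of~$(s,v)$.

\begin{proposition}
Consider any decomposition tree of~$G_0$ with internal nodes of the kinds (i)--(iii) and with exactly six configurations.
Then the skeleton of some S-node is not a cycle.
Moreover, if S-nodes are never mirrored, some upward embedding of~$G_0$ is not represented.
\end{proposition}

\begin{proof}
The number of configurations is a product of factors~$2$ from R-nodes and factorials from P-nodes.
Hence there is one P-node with three children, and no other node offers a choice.
The poles of this P-node have degree at least four, whereas $t$ has degree three.
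So the median of the three edges at~$t$ offers no choice, although its skeleton has a vertex of degree three.
It is therefore an S-node and not a cycle.
If it is never mirrored, all configurations give the same rotation at~$t$.
\qed
\end{proof}

Thus neither of the two conventions of~\cite{bhr} can be kept, however the tree is constructed.

\section{Conclusion}

For an expanded single-source digraph, upward planarity is planarity together with at most one sign equation per fundamental cycle.
The UP-tree is the SPQR-tree in which these equations have been solved, after at most one split per P-node.
Algorithms that use the tree must pass any constraint on an S-node on to its switch.
This also concerns the embedding extension algorithm of~\cite{bhr}, which we have not re-examined here.

\end{document}
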